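\documentclass[leqno,a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\Af{\mathbb{A}_{\mathrm{f}}}
\def\O{\mathcal{O}}
\def\p{\mathfrak{p}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\SU{\mathrm{SU}}
\def\PGL{\mathrm{PGL}}
\def\Gal{\mathrm{Gal}}
\def\Sh{\mathrm{Sh}}
\def\ad{\mathrm{ad}}
\def\Nrd{\mathrm{Nrd}}
\def\I{\mathbf{I}}
\def\G{\mathbf{G}}
\def\T{\mathbf{T}}
\def\model{\mathcal{I}}
\def\Cmax{C^{\mathrm{max}}}
\def\ovl#1{\overline{#1}}
\def\pf{\par\vspace{1ex}\textit{Proof.}\ }
\def\qed{\hfill$\square$}

\newcounter{state}[section]
\renewcommand{\thestate}{\arabic{section}.\arabic{state}}
\numberwithin{equation}{state}
\newcommand{\sect}[1]{\par\vspace{3ex}\refstepcounter{section}%
{\bf\thesection.\ #1}\par\nopagebreak\vspace{1ex}}
\newcommand{\para}[1]{\par\vspace{1ex}\refstepcounter{state}%
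{\bf\thestate.}\ {\it #1.}\ }
\newcommand{\stmt}[1]{\par\vspace{1ex}\refstepcounter{state}%
{\bf\thestate.\ #1.}\ }

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\large\sf CMSZ fake projective planes and two characters of order three}%
\footnote{{\em Mathematics Subject Classification}. Primary 14G35;
Secondary 14J29, 11G18.}

\vspace{4ex}
\begin{minipage}{11cm}
\small
We give a short proof, without machine computation, of the theorem of Kato
and Ochiai that the two fake projective planes attached to the groups of
Cartwright, Mantero, Steger, and Zappa are components of unitary Shimura
varieties. The level structures are the kernels of two characters. The proof
yields models over $\Q(\sqrt{-15})$. It also shows that the similitude group
in the original formulation must be divided by a central subgroup of order
three.
\end{minipage}
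\end{center}

\sect{Introduction}

The group $\Gamma\subset\PGL_3\Q_2$ found by Cartwright, Mantero, Steger, and
Zappa \cite{CMSZ} comes from a definite Hermitian form of rank three over
$K=\Q(\sqrt{-15})$. It has two torsion-free subgroups which are simply
transitive on the vertices of the Bruhat--Tits building. Mumford's method
\cite{Mu79} turns each of them into a {\it fake projective plane}, that is, a
smooth projective surface with ample canonical class, $p_g=q=0$, and
$c_1^2=9$. Ishida and Kato \cite{IK98} proved that these two surfaces differ
from each other and from Mumford's.

Following the treatment of Mumford's surface in \cite{Ka99}, Kato and Ochiai
\cite{KO} obtained this theorem: for each of the two planes there is a
Shimura variety with reflex field $K$ and exactly two geometric components,
which are defined over $\Q(\sqrt{-3},\sqrt5)$, are conjugate over $K$, and
become isomorphic to the plane over the unramified quadratic extension of
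$\Q_2$. Most of their work goes into describing the two subgroups by
congruences. They find a vertex stabilizer with the help of a computer,
analyze a unitary group of order $944784$ by generators and relations, locate
the image of the arithmetic group in it, and list the subgroups of index
three of that image. The later classification \cite{PY07}\cite{CS10} presents
every fake projective plane as an arithmetic ball quotient, but it rests on
Prasad's volume formula and on extensive computer work. (See \cite{St26} for
the Galois conjugates of these surfaces, and \cite{EFMP} for a recent use of
the CMSZ-group.)

In this paper two observations replace the computations of \cite{KO}. First,
$\Gamma$ has no element of order two, because $-2^j$ is never a square modulo
$15$. This determines the vertex stabilizer, and shows that $\Gamma$ is
generated by two elements of order three. Second, reduction modulo $3$
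provides two independent characters $\Gamma\to\F_3$, which must then account
for every subgroup of index three. This is done in the next section. In the
third section we apply $2$-adic uniformization and pass to the {\it adjoint}
group, where the Frobenius twist disappears. Each plane is thereby identified
over $\Q_2$ with a geometrically connected Shimura variety over $K$, and the
theorem just quoted follows (Theorem \ref{thm-main} (a), (b)). As in
\cite{KO}, the deep external inputs are the theorems of Mumford and of
Rapoport--Zink. No lemma of \cite{KO} is used.

One correction is necessary. In \cite[3.6]{KO} the Shimura variety is taken
for a group $\G$ of unitary similitudes. For that variety the assertions on
the number of components and on the Galois action are true, and we prove
them. The last assertion is false as printed: the components are \'etale
triple covers of the planes (Theorem \ref{thm-main} (c); an independent check
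is given in \ref{rem-check}). The whole statement holds once the variety is
divided by a Hecke operator of order three, which amounts to replacing $\G$
by its quotient $\G'$ by a central subgroup of order three. Our references to
\cite{KO} and \cite{Ka99} are to the arXiv versions; we have not compared the
journal versions. The appendix matches our data with those of \cite{KO}.

Several ingredients are borrowed. The matrices and the transitivity argument
in \ref{prop-trans} are from \cite{CMSZ}, as presented in \cite{KO}, and the
reduction of a torsion element to a short list of products follows
\cite[2.7]{KO}. The character $\chi$ imitates Mumford's congruence condition
at $7$, and subgroups of index three given by determinants and congruences
also occur in the tables of Cartwright and Steger. The use of \cite{RZ96} and
of the map $\vartheta$ is due to \cite{Ka99}. The Hecke operator is the
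analogue of the Atkin--Lehner involution in the theory of \v{C}erednik and
Drinfeld.

\vspace{1ex}
{\it Notation and conventions.}\ Put $t=\sqrt{-15}\in\C$, $\lambda=(1-t)/2$,
$\omega=\lambda/2$, and $\p=(2,\lambda)\subset\O_K$. Then
$$
\omega\ovl\omega=1,\qquad\omega+\ovl\omega=\tfrac12,\qquad
(2)=\p\ovl\p,\qquad(\omega)=\p\ovl\p^{-1}.
$$
We embed $K$ in $K_\p=\Q_2$, with valuation $\nu$, so that $\nu(\omega)=1$.
The class group of $K$ has order two and is generated by $\p$. Hence $\p$ is
inert in the Hilbert class field $E'=\Q(\sqrt{-3},\sqrt5)$, and
$R=\O_K[\frac12]=\Z[\frac12,t]$ is a principal ideal domain with
$R^\times=\langle-1,2,\omega\rangle$. For an odd prime $\ell$ we put
$R_\ell=R\otimes\Z_\ell$. The ring of finite adeles of $\Q$ is $\Af$, and
$\Af^2$ is its part away from $2$.

\sect{The CMSZ-group and its characters}

\para{The group}\label{para-group}
Let $a=\lambda+2=(5-t)/2$ and
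$$
Q=\begin{bmatrix}10&-2a&a\\-2\ovl a&10&-2a\\ \ovl a&-2\ovl a&10\end{bmatrix}.
$$
The leading minors are $10$, $60$, $300$, so $Q$ is positive definite. Every
entry of $Q$ is $\equiv0$ modulo $(5,t)$ and $\equiv1$ modulo $(3,t)$. Let
$\I$ be the $\Q$-group of unitary similitudes of $Q$, with
$$
\I(\Q)=\{g\in\GL_3K\mid g^*Qg=c(g)Q,\ c(g)\in\Q^\times\}.
$$
Put $\model=\I(\Q)\cap\GL_3R$ and $\Gamma=\model/R^\times\subset\PGL_3\Q_2$.
The group $\Gamma$ is discrete because $Q$ is definite. For $g\in\model$ the
number $c(g)^3=|\det g|^2$ is a power of $4$, hence so is $c(g)$.
Consequently every element of $\Gamma$ has a representative with $c(g)=1$ and
$\det g\in\{1,\omega,\omega^{-1}\}$.

Consider the matrices
$$
\rho=\begin{bmatrix}0&0&\omega\\0&-1&1+\omega\\1&-1&1\end{bmatrix},\qquad
\tau=\begin{bmatrix}0&-1&\omega\\1&-1&1+\omega\\0&0&1\end{bmatrix}.
$$
Their common third column is sent by $Q$ to $(a,a,a)^{\mathsf T}$. With
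$a+\ovl a=5$ and $a\ovl a=10$, this gives $\rho^*Q\rho=\tau^*Q\tau=Q$. Their
characteristic polynomials are $x^3-\omega$ and $x^3-1$, so both have order
three in $\Gamma$.

The vertices of the building $\Delta$ of $\PGL_3\Q_2$ are the homothety
classes of lattices in $\Q_2^3$. We put $\Lambda_0=\Z_2^3$.

\stmt{Proposition (\cite{CMSZ})}\label{prop-trans}
{\sl The group $\langle\rho,\tau\rangle$ is transitive on the vertices of
$\Delta$.}

\pf It contains $\omega=\rho^3$, and hence
$g_1=\omega(\rho\tau\rho\tau^{-1})^{-1}$ and $g_0=\omega g_1^{-2}$:
$$
g_1=\begin{bmatrix}0&\omega&1-\omega\\1&0&-\omega\\0&0&-1\end{bmatrix},\qquad
g_0=\begin{bmatrix}1&0&-\omega/2\\0&1&-1\\0&0&\omega\end{bmatrix}.
$$
The matrices $\rho,g_1,g_0$ have entries in $\Z_2$ and determinant $\omega$.
They map $\Lambda_0$ onto the kernels of the linear forms $x_1$, $x_1+x_3$,
$x_3$ modulo $2$, respectively. The orbits of $\tau$ on the seven non-zero
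linear forms on $\F_2^3$ are
$$
\{x_1,\ x_2,\ x_1+x_2+x_3\},\qquad\{x_1+x_3,\ x_2+x_3,\ x_1+x_2\},\qquad\{x_3\}.
$$
So every sublattice of index two in $\Lambda_0$ has the form
\begin{equation}\label{eq-index2}
\tau^k\gamma\Lambda_0,\qquad\gamma\in\{\rho,g_1,g_0\}.
\end{equation}
By induction on the index, every sublattice of finite index lies in the orbit
of $\Lambda_0$. \qed

\stmt{Lemma}\label{lem-order}
{\sl Every finite subgroup of $\Gamma$ is a $3$-group.}

\pf Suppose that $g\in\model$ has prime order $p\ne3$ in $\Gamma$. Then
$s=g^3/\det g$ is a non-scalar unitary matrix in $\model$ with $s^p=1$. Two
primes ramify in $K$, so the $p$-th cyclotomic polynomial is irreducible over
$K$. Thus $p-1\le3$, and $p=2$.

Since $\frac12\in R$, the eigenspaces of $s$ split $R^3$ into the orthogonal
sum of a line $Rv$ and a free module of rank two. Let $m=v^*Qv$, and let $M$
be a Gram matrix of the second summand. Then
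$$
m\det M\in300\cdot4^{\Z}.
$$
Modulo $(5,t)$ the form is zero, so $5\mid m$ and $M\equiv0$. Modulo $(3,t)$
it has rank one, so $3\mid\det M$; hence $3\nmid m$, and again $M\equiv0$.
Therefore $M$ is divisible by $t$:
$$
M=\begin{bmatrix}15x&ty\\-t\ovl y&15z\end{bmatrix},\qquad
\det M=15(15xz-y\ovl y),
$$
with $x,z\in\Z[\frac12]$ and $y\in R$. As $5\mid m$, the positive number
$15xz-y\ovl y$ is a unit of $\Z[\frac12]$, say $2^j$. But $y\ovl y$ is a
square modulo $15$, hence so is $-2^j$. Modulo $3$ this makes $j$ odd, and
modulo $5$ it makes $j$ even. \qed

\stmt{Proposition}\label{prop-torsion}
{\sl The stabilizer of $[\Lambda_0]$ in $\Gamma$ is $\langle\tau\rangle$, and
$\Gamma=\langle\rho,\tau\rangle$. Every element of order three in $\Gamma$ is
conjugate to $\rho^{\pm1}$ or $\tau^{\pm1}$.}

\pf The stabilizer is a finite subgroup of $\PGL_3\Z_2$, hence a $3$-group.
The kernel of reduction modulo $2$ is a pro-$2$ group, so the stabilizer
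embeds in $\GL_3\F_2$, which has order $2^3\cdot3\cdot7$. It is therefore
$\langle\tau\rangle$, and $\Gamma=\langle\rho,\tau\rangle$ by
\ref{prop-trans}.

Let $g$ represent an element of order three. After scaling and possibly
inverting it, we have $\det g\in\{1,\omega\}$. The scalar $g^3$ equals
$\det g$, since they have the same cube and $\sqrt{-3}\notin K$. So $g$ maps
the lattice $\Lambda_0+g\Lambda_0+g^2\Lambda_0$ into itself, and after
conjugation we may assume $g\Lambda_0\subset\Lambda_0$. If $\det g=1$, then
$g$ lies in the stabilizer.

If $\det g=\omega$, then $g\Lambda_0$ has index two. By (\ref{eq-index2}),
after conjugation by a power of $\tau$ we have $g=\gamma\tau^j$ in $\Gamma$,
with $\gamma\in\{\rho,g_1,g_0\}$. Since $x^3-\omega$ is irreducible, $g$
preserves no plane and has trace zero. The matrices $\tau,g_1,g_0$ all
preserve the plane $x_3=0$, so $\gamma=\rho$. The traces of $\rho\tau$ and
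$\rho\tau^{-1}$ are $1$ and $-\omega$, so $g=\rho$ in $\Gamma$. \qed

\para{Two characters}\label{para-char}
For odd $\ell$ put $\Cmax_\ell=\I(\Q_\ell)\cap\GL_3R_\ell$. We define
homomorphisms $\delta,\chi\colon\Cmax_3\to\F_3$, both trivial on scalars.

In $R_3$ the element $t$ is a uniformizer and $\omega\equiv1-t\pmod3$. Thus
$(R_3/3)^\times=\{\pm1\}\times\langle\omega\rangle$ has order six, and we
define $\delta$ by
$$
\det g\equiv\pm\omega^{\delta(g)}\pmod3.
$$

Modulo $t$ the Hermitian form becomes $(x_1+x_2+x_3)^2$. So every
$g\in\Cmax_3$ has $c(g)\equiv1\pmod3$ and preserves the radical
$V=\{x_1+x_2+x_3=0\}\subset\F_3^3$. If $x,y\in R_3^3$ reduce into $V$, then
$t^{-1}x^*Qy$ modulo $t$ depends only on their reductions. This defines an
invariant form on $V$, which is alternating because $\ovl t=-t$. On the basis
$f_1=(1,-1,0)^{\mathsf T}$, $f_2=(0,1,-1)^{\mathsf T}$ its value is $1$,
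since $f_1^*Qf_2=5(t-9)/2$. Hence $g|_V\in\SL_2\F_3$. The $2$-Sylow subgroup
of $\SL_2\F_3$ is normal of index three. Let $\chi(g)$ be the class of $g|_V$
in the quotient, identified with $\F_3$ by
$\left[\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right]\mapsto1$.

Setting $\omega=1$ in the matrices, we find
$\tau|_V=\left[\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right]$ and
$\rho\tau|_V=\left[\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right]$. So
$(\chi,\delta)$ takes the value $(1,0)$ at $\tau$ and $(-1,1)$ at $\rho$. The
characters
$$
\psi_1=\chi-\delta,\qquad\psi_2=\chi
$$
therefore satisfy
\begin{equation}\label{eq-values}
\psi_1(\tau)=\psi_2(\tau)=1,\qquad\psi_1(\rho)=1,\qquad\psi_2(\rho)=-1.
\end{equation}
Let $\Gamma_i$ be the kernel of $\psi_i$ on $\Gamma$.

\stmt{Theorem}\label{thm-groups}
{\sl The torsion-free subgroups of $\Gamma$ which are simply transitive on
the vertices of $\Delta$ are precisely $\Gamma_1$ and $\Gamma_2$.}

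\pf By \ref{lem-order}, \ref{prop-torsion}, and (\ref{eq-values}), $\Gamma_i$
is torsion-free and is a complement of the stabilizer $\langle\tau\rangle$.
Conversely, a simply transitive subgroup has index three. As $\Gamma$ is
generated by elements of order three, it acts on the three cosets by even
permutations. The subgroup is thus the kernel of a character
$\Gamma\to\F_3$. If it is torsion-free, this character vanishes at neither
$\rho$ nor $\tau$, so it is $\pm\psi_1$ or $\pm\psi_2$. \qed

\stmt{Construction}\label{cons-planes}
Let $\Omega$ be Drinfeld's space over $\Q_2$, the complement of all
$\Q_2$-rational lines in the analytic projective plane. It is geometrically
connected. Mumford \cite[\S1]{Mu79} proved that a discrete torsion-free
subgroup of $\PGL_3\Q_2$ which is transitive on the vertices of $\Delta$ acts
freely on $\Omega$, and that the quotient is the analytification of a fake
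projective plane over $\Q_2$. Let $X_i$ be the plane obtained from
$\Gamma_i$. By the uniqueness in \ref{thm-groups}, $X_1$ and $X_2$ are the
two CMSZ planes.

\stmt{Remark}\label{rem-dual}
The two conventions for the action on $\Omega$, which differ by
$g\mapsto(g^{\mathsf T})^{-1}$, give the same $X_i$. Indeed, let $W$ be the
anti-diagonal permutation matrix. Since $WQW=\ovl Q$, the map
$$
g\longmapsto W\ovl gW=c(g)\,(WQ)^{-1}(g^{\mathsf T})^{-1}(WQ)
$$
is an automorphism of $\model$. Modulo $(3,t)$ it is conjugation by $W$, so
it does not change the order of $g|_V$. Hence it preserves $\Gamma_2$, and by
\ref{thm-groups} also $\Gamma_1$.

\sect{The Shimura varieties}

\para{Shimura data}\label{para-data}
Let $D$ be the central division algebra of degree three over $K$ with
invariants $1/3$ at $\p$, $-1/3$ at $\ovl\p$, and $0$ elsewhere. Let
$\bigstar$ be any involution of the second kind on $D$ of signature $(2,1)$;
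an explicit one is given in \ref{para-algebra}. Let $\G$ be the $\Q$-group
with
$$
\G(\Q)=\{g\in D^\times\mid g^{\bigstar}g=c(g)\in\Q^\times\}.
$$
Then $\G_\R\cong\mathrm{GU}(2,1)$, and $h(z)=\mathrm{diag}(z,z,\ovl z)$
defines a Shimura datum with reflex field $K$, whose domain is the complex
unit ball.

Let $\T=\mathrm{Res}_{K/\Q}\mathbb{G}_{\mathrm m}$. Define
$\vartheta\colon\G\to\T$ by $\vartheta(g)=\Nrd(g)/c(g)$, and likewise
$\vartheta\colon\I\to\T$. Since $\vartheta\ovl\vartheta=c$, the kernel of
$\vartheta$ is the special unitary group. Therefore
$$
(\ad,\vartheta)\colon\G\longrightarrow\G'=\G_\ad\times\T
$$
is a central isogeny of degree three. We give $\G_\ad$ and $\G'$ the Shimura
data induced by $h$. Their reflex field is again $K$, and $\vartheta(h(z))=z$.

\para{Level structures}\label{para-level}
A Hermitian form over $K\otimes\Q_\ell$, or a positive definite one over $K$,
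is determined by its rank and its determinant modulo norms
\cite[Ch.~10]{Sc85}. In rank three, any two such forms are therefore similar.
It follows that $(D,\bigstar)$ becomes isomorphic over $K\otimes\Af^2$ to the
matrix algebra with the adjoint involution of $Q$ (at almost all $\ell$ one
matches self-dual lattices). We thus identify $\G(\Af^2)$ with $\I(\Af^2)$.
By the Skolem--Noether theorem the identification is unique up to
conjugation, so the varieties below do not depend on it.

The group $\G(\Q_2)=D_\p^\times\times\Q_2^\times$ has a unique maximal
compact subgroup $C_2$, and $(\nu\circ\Nrd,\nu\circ c)$ identifies
$\G(\Q_2)/C_2$ with $\Z^2$. The group $\G_\ad(\Q_2)=D_\p^\times/\Q_2^\times$
is itself compact. Fix $i\in\{1,2\}$, and put
$$
C^2=\ker(\psi_i\colon\Cmax_3\to\F_3)\times\prod_{\ell\ge5}\Cmax_\ell,
$$
$$
C=C_2\times C^2,\qquad C_\ad=\G_\ad(\Q_2)\times\ad(C^2),\qquad
C'=C_\ad\times\widehat{\O}_K^\times.
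$$
Let $\Sh$, $\Sh'$, and $\Sh_\ad$ be the canonical models \cite{De71} of the
Shimura varieties of $(\G,C)$, $(\G',C')$, and $(\G_\ad,C_\ad)$. They are
projective, and there are natural $K$-morphisms $\Sh\to\Sh'\to\Sh_\ad$. The
variety considered in \cite{KO} is $\Sh$; see the appendix.

\stmt{Lemma}\label{lem-class}
{\sl We have $\I(\Af^2)=\I(\Q)\,C^2$.}

\pf Given an orthogonal splitting into a line and a plane, the similitude
which acts by $\ovl k$ on the line and by $k$ on the plane has $\vartheta=k$.
Such a splitting exists for $K^3$. It also exists for each $R_\ell^3$: for
$\ell=3$ use the first basis vector, of norm $10$, and for $\ell\ge5$ use the
self-adjoint idempotent $(1+\tau+\tau^2)/3$. At $\ell=3$ we can move the
similitude into $\ker\psi_i$ by a power of $\tau$, and $\vartheta(\tau)=1$.
Hence $\vartheta(\I(\Q))=K^\times$ and $\vartheta(C^2)=\prod R_\ell^\times$.
As $R$ is principal,
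\begin{equation}\label{eq-pid}
\T(\Af^2)=K^\times\prod_{\ell\ne2}R_\ell^\times.
\end{equation}
So each double coset $\I(\Q)gC^2$ meets $\SU_Q(\Af^2)$, in an open subset.
The group $\SU_Q$ is simple and simply connected, and
$\SU_Q(\Q_2)=\SL_3\Q_2$ is not compact. By strong approximation
\cite[Theorem 7.12]{PR94}, $\SU_Q(\Q)$ is dense in $\SU_Q(\Af^2)$. The double
coset therefore contains a rational point. \qed

\para{Uniformization}\label{para-RZ}
Let $\breve\Q_2$ be the completed maximal unramified extension of
$K_\p=\Q_2$, and let $\breve\Omega$ be the base change of $\Omega$ to it. We
use the theorem of Rapoport and Zink \cite[6.50, 6.51]{RZ96} in the following
form. (See also \cite{Va98}, and \cite[\S2]{Sh18} for a statement which
includes the Hecke operators at $2$.)

\vspace{1ex}
{\sl There is an isomorphism
\begin{equation}\label{eq-RZ}
(\Sh\otimes_K\breve\Q_2)^{\mathrm{an}}\cong
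\I(\Q)\backslash\bigl(\breve\Omega\times\G(\Q_2)/C_2\times\G(\Af^2)/C^2\bigr),
\end{equation}
equivariant for the Hecke action of $\G(\Af)$ as $C^2$ varies. An element
$g\in\I(\Q)$ acts on $\breve\Omega$ through $\PGL_3\Q_2$, and translates
$\G(\Q_2)/C_2=\Z^2$ by $(\nu(\det g),\nu(c(g)))$. The Frobenius descent datum
on the left corresponds to the natural one on $\breve\Omega$, composed with a
translation of $\Z^2$.}

\vspace{1ex}
Let us explain why this is a case of their theorem. The abelian varieties in
question have an action of $D^{\mathrm{op}}$, whose invariant at $\ovl\p$ is
$1/3$. Over $\O_{K_\p}$ their $\ovl\p$-divisible groups have dimension $3$
and height $9$, which is Drinfeld's situation. The inner form in \cite{RZ96}
is the similitude group of a central simple $K$-algebra with positive
involution, which agrees with $(D,\bigstar)$ over $\Af^2$ and is split above
$2$. This algebra is split everywhere, so by \ref{para-level} the inner form
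is $\I$. The convention for its action on $\Omega$ is immaterial by
\ref{rem-dual}. Finally, the assumption that $C^2$ be small is removed by
dividing both sides by a finite group.

\stmt{Theorem}\label{thm-main}
{\sl Let $i=1$ or $2$.

{\rm(a)} The $K$-variety $\Sh_\ad$ is geometrically connected, and
$\Sh_\ad\otimes_KK_\p\cong X_i$ over $\Q_2$.

{\rm(b)} The $K$-variety $\Sh'$ has exactly two geometric components. They
are defined over $E'=\Q(\sqrt{-3},\sqrt5)$ and are exchanged by $\Gal(E'/K)$.
Over $E'_\p\cong\Q_{2^2}$ each of them becomes isomorphic to
$X_i\otimes_{\Q_2}\Q_{2^2}$.

{\rm(c)} The $K$-variety $\Sh$ also has exactly two geometric components,
defined over $E'$ and exchanged by $\Gal(E'/K)$. The morphism $\Sh\to\Sh'$ is
the quotient by a Hecke operator of order three, which acts freely on each
component. In particular, the components of $\Sh$ have $c_1^2=27$.}

\pf By \ref{lem-class}, the right-hand side of (\ref{eq-RZ}) is the quotient
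of $\breve\Omega\times\Z^2$ by $\I(\Q)\cap C^2$, which is the inverse image
of $\Gamma_i$ in $\model$. The scalars $-1$, $2$, $\omega$ act trivially on
$\breve\Omega$ and translate $\Z^2$ by $(0,0)$, $(3,2)$, $(3,0)$. Moreover,
$\nu(c(g))$ is even for all $g\in\model$. Hence
\begin{equation}\label{eq-main}
(\Sh\otimes_K\breve\Q_2)^{\mathrm{an}}\cong
\bigl(\Gamma_i\backslash(\breve\Omega\times\Z/3)\bigr)\times\Z/2.
\end{equation}
Here $\Gamma_i$ acts on $\Z/3$ through $\nu\circ\det$, and $\G(\Q_2)$ acts
through the full group of translations of $\Z/3\times\Z/2$.

(a) The center $Z$ of $\G$ is isomorphic to $\T$. By Hilbert's Theorem 90 and
Lang's theorem, $\G\to\G_\ad$ is surjective on rational and on adelic points.
Since $C^2$ contains the scalars $\prod R_\ell^\times$, (\ref{eq-pid}) gives
$Z(\Af)\subset Z(\Q)\,\G(\Q_2)\,C^2$. Comparing the double cosets which
describe the complex points, we see that $\Sh\to\Sh_\ad$ is the quotient by
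$\G(\Q_2)$. Dividing (\ref{eq-main}) by this group, we get
$$
(\Sh_\ad\otimes_K\breve\Q_2)^{\mathrm{an}}\cong\Gamma_i\backslash\breve\Omega
=(X_i\otimes_{\Q_2}\breve\Q_2)^{\mathrm{an}}.
$$
The translation in the descent datum is trivial on the quotient, so this
isomorphism commutes with Frobenius. It is algebraic by GAGA. Its graph is
Frobenius-stable, and is therefore defined over the fixed field $\Q_2$.

(b) Since $\vartheta(h(z))=z$, the Galois group of $K$ acts on the Shimura
set $K^\times\backslash\T(\Af)/\widehat\O_K^\times$ by translations through
the Artin map. The canonical model of this set is thus
$\mathrm{Spec}\,E'$, and
$$
\Sh'=\Sh_\ad\times_K\mathrm{Spec}\,E'.
$$
Over $E'$ this is the union of two copies of $\Sh_\ad\otimes_KE'$, exchanged
by $\Gal(E'/K)$. Now apply (a).

(c) By (\ref{eq-values}), $\Gamma_i$ contains $\rho\tau^{-1}$ or $\rho\tau$,
so it is transitive on $\Z/3$. It acts freely on $\breve\Omega$. Thus
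(\ref{eq-main}) has two geometric components, each a connected \'etale
$\Z/3$-cover of $X_i$, with the Hecke operators as covering group. The image
of $\Sh\to\Sh'$ is Galois-stable, so by (b) this morphism induces a
Galois-equivariant bijection on geometric components. All the assertions
follow. \qed

\stmt{Corollary}\label{cor-main}
{\sl Each CMSZ fake projective plane has a model over $\Q(\sqrt{-15})$, and
hence over $\Q(\sqrt{-3},\sqrt5)$. The complex points of this model form a
fake projective plane which is an arithmetic quotient of the unit ball.} \qed

\stmt{Remark}\label{rem-check}
One can see without uniformization that $\Sh$ cannot take the place of $\Sh'$
in (b). An element of $\G(\Q)$ which lies in a compact subgroup of $\G(\Af)$
has reduced norm in $\O_K^\times=\{\pm1\}$. So $\delta$ vanishes on
$\G(\Q)\cap C_2\prod\Cmax_\ell$, and $\G(\Q)\cap C$ is the same group for
$i=1$ and $i=2$. The neutral component of $\Sh$ is then the same complex
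surface in both cases, whereas $X_1$ and $X_2$ are different surfaces by
\cite{IK98}. The discrepancy arises in the proof of \cite[4.3]{Ka99}, to
which \cite{KO} refers: the action of $\I(\Q)$ on the factor $\G(\Q_2)/C_2$
of (\ref{eq-RZ}) is omitted there.

\sect{Appendix: Comparison with the data of Kato and Ochiai}

\para{The level at $3$}\label{para-compare}
In \cite[2.9]{KO} matrices are written in a basis of $R_3^3$ whose first two
vectors reduce to $f_1,f_2$ modulo $t$, and whose Gram matrix is
$$
Q'=\begin{bmatrix}90&t&-15\\-t&90&-15t\\-15&15t&70\end{bmatrix}.
$$
With $e_{jk}$ the matrix units in this basis, consider in $\GL_3(R_3/3)$
\begin{align*}
u&=1+e_{12}-te_{33},&w&=e_{21}-e_{12}+e_{33},\\
d&=1+te_{11}+te_{22},&b_j&=1+te_{j3}\quad(j=1,2),\\
c_1&=1+e_{13}+te_{12}-te_{32},&c_2&=1+e_{23}-te_{21}+te_{31}.
\end{align*}
Let $\mathcal J_i$ be generated by the scalars, $b_1,b_2,c_1,c_2,w,u^{-1}wu$,
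and one more element, namely $u$ if $i=1$ and $d$ if $i=2$. The two levels at
$3$ in \cite[3.5]{KO}, and the two planes in \cite[2.17]{KO}, are defined by
the inverse images of $\mathcal J_1$ and $\mathcal J_2$.

\stmt{Claim}\label{cla-level}
{\sl The inverse image of $\mathcal J_i$ in $\Cmax_3$ is $\ker\psi_i$.}

\pf On $(R_3/3)^3$ the Hermitian form is well defined modulo $t^2$, and on
pairs of vectors which reduce into $V$ it is well defined modulo $t^3$. Let
$U\subset\GL_3(R_3/3)$ be the group preserving both. It contains the image of
$\Cmax_3$, since $c(g)\equiv1\pmod3$. Substitution in $Q'$ shows that it
contains the scalars and the matrices listed above. The definitions of $\chi$
and $\delta$ apply to $U$. The pair $(\chi,\delta)$ is $(1,1)$ at $u$, is
$(0,1)$ at $d$, and vanishes at the other generators. So $\psi_i$ vanishes on
$\mathcal J_i$.

Conversely, let $g\in U$ with $\psi_i(g)=0$. Modulo $t$ it is block
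triangular, with diagonal blocks $g|_V$ and $\pm1$. On $V$, the elements
$u,w$ generate $\SL_2\F_3$, and $w,u^{-1}wu$ generate its $2$-Sylow subgroup.
Using also $-1$, $c_1$, and $c_2$, we can multiply $g$ by an element of
$\mathcal J_i$ so that $g=1+tY$, with $Y$ a matrix over $\F_3$. The condition
modulo $t^2$ gives $Y_{31}=Y_{32}=0$. The condition modulo $t^3$ then gives
$Y_{12}=Y_{21}=0$ and $Y_{11}=Y_{22}$. So $g$ is a scalar times a product of
powers of $b_1,b_2,d$. If $i=1$, the power of $d$ is trivial because
$\psi_1(d)\ne0$. In both cases $g\in\mathcal J_i$. \qed

\para{The algebra with involution}\label{para-algebra}
The invariants and the signature in \ref{para-data} are those stated in
\cite[3.2, 3.3]{KO}. The explicit formulas printed there do not quite realize
them. The parameter $\lambda/\ovl\lambda=\omega^2$ has valuation $2$ at $\p$,
which reverses the invariants. Also, for the element $b$ used there, the
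Hermitian matrix $b/t$ has leading minors $1,\frac{11}{15},\frac7{15}$, and
so is definite.

Here is a pair with the stated properties. Put $\theta=2\cos(2\pi/9)$ and
$$
D=\bigoplus_{j=0}^2K(\theta)\Pi^j,\qquad\Pi^3=\omega,\qquad
\Pi\theta=(\theta^2-2)\Pi.
$$
The cubic extension $K(\theta)/K$ is unramified outside $3$, and
$\theta\mapsto\theta^2-2$ is its Frobenius at $\p$ and $\ovl\p$. Since
$(\omega)=\p\ovl\p^{-1}$, the invariants are as required outside the single
prime above $3$, and hence also there by reciprocity. Let $*$ be the
involution which is complex conjugation on $K(\theta)$ and sends $\Pi$ to
$\Pi^{-1}$, and put $x^{\bigstar}=\theta^{-1}x^*\theta$. In the usual
representation of $D$ by complex matrices, $\theta$ is diagonal and $\Pi$ is
unitary, so $*$ is the conjugate transpose. Two conjugates of $\theta$ are
positive and one is negative, so $\bigstar$ has signature $(2,1)$.

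\begin{small}
\begin{thebibliography}{CMSZ}
\bibitem[CMSZ]{CMSZ} Cartwright, D.I., Mantero, A.M., Steger, T., Zappa, A.:
{\it Groups acting simply transitively on the vertices of a building of type
$\widetilde A_2$, II}, Geom.\ Dedicata {\bf 47} (1993), 167--223.
\bibitem[CS10]{CS10} Cartwright, D.I., Steger, T.: {\it Enumeration of the 50
fake projective planes}, C.\ R.\ Math.\ Acad.\ Sci.\ Paris {\bf 348} (2010),
11--13.
\bibitem[De71]{De71} Deligne, P.: {\it Travaux de Shimura}, S\'em.\ Bourbaki,
Exp.\ 389, Lecture Notes in Math.\ {\bf 244}, Springer (1971).
\bibitem[EFMP]{EFMP} Evra, S., Feigon, B., Maurischat, K., Parzanchevski, O.:
{\it Ramanujan bigraphs}, arXiv:2312.06507.
\bibitem[IK98]{IK98} Ishida, M., Kato, F.: {\it The strong rigidity theorem
for non-archimedean uniformization}, T\^ohoku Math.\ J.\ {\bf 50} (1998),
537--555.
\bibitem[Ka99]{Ka99} Kato, F.: {\it Arithmetic structure of Mumford's fake
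projective plane}, arXiv:math/9907116.
\bibitem[KO]{KO} Kato, F., Ochiai, H.: {\it Arithmetic structure of CMSZ fake
projective planes}, arXiv:math/0006223.
\bibitem[Mu79]{Mu79} Mumford, D.: {\it An algebraic surface with $K$ ample,
$(K^2)=9$, $p_g=q=0$}, Amer.\ J.\ Math.\ {\bf 101} (1979), 233--244.
\bibitem[PR94]{PR94} Platonov, V., Rapinchuk, A.: {\it Algebraic Groups and
Number Theory}, Academic Press (1994).
\bibitem[PY07]{PY07} Prasad, G., Yeung, S.-K.: {\it Fake projective planes},
Invent.\ Math.\ {\bf 168} (2007), 321--370; Addendum, {\bf 182} (2010).
\bibitem[RZ96]{RZ96} Rapoport, M., Zink, Th.: {\it Period Spaces for
$p$-divisible Groups}, Ann.\ of Math.\ Studies {\bf 141}, Princeton Univ.\
Press (1996).
\bibitem[Sc85]{Sc85} Scharlau, W.: {\it Quadratic and Hermitian Forms},
Grundlehren Math.\ Wiss.\ {\bf 270}, Springer (1985).
\bibitem[Sh18]{Sh18} Shen, X.: {\it On the $\ell$-adic cohomology of some
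$p$-adically uniformized Shimura varieties}, J.\ Inst.\ Math.\ Jussieu
{\bf 17} (2018), 1197--1226.
\bibitem[St26]{St26} Stover, M.: {\it Algebraic fundamental groups of fake
projective planes}, J.\ Eur.\ Math.\ Soc.\ {\bf 28} (2026), 3623--3652.
\bibitem[Va98]{Va98} Varshavsky, Y.: {\it $p$-adic uniformization of unitary
Shimura varieties}, Publ.\ Math.\ IH\'ES {\bf 87} (1998), 57--119.
\end{thebibliography}
\end{small}
\end{document}
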